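\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{\bf Time-Minimal Control of Dissipative Two-level Quantum Systems: Sharp Bounds on the Number of Switchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many switchings a time-minimal trajectory of a two-level Lindblad system can have when the dissipation is non-unital and the control lies in a disc. For arbitrary endpoints and all admissible rates, a minimizer with nonzero azimuthal momentum switches at most once. Every other minimizer consists of at most five bang or singular arcs, and of at most four if the dephasing rate does not exceed the population relaxation rate. The three bounds are attained. The last two also hold for the planar single-input system.
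\end{abstract}

\noindent\textbf{Keywords.} Time optimal control, switchings, singular arcs, Bloch equation

\section{Introduction}
A dissipative two-level system driven by a resonant field is described, in the rotating wave approximation, by
\begin{equation}\label{bloch}
\dot x=-\Gamma x+u_2z,\qquad \dot y=-\Gamma y-u_1z,\qquad
\dot z=\gamma_--\gamma_+z+u_1y-u_2x .
\end{equation}
Here $q=(x,y,z)$ is the Bloch vector, the control is measurable with $u_1^2+u_2^2\le1$, and $2\Gamma\ge\gamma_+\ge|\gamma_-|$. We study the time-minimal transfer between two arbitrary states in the \emph{generic case} $\gamma_-\ne0$. The system is invariant under rotations about the $z$-axis, so the momentum $p_\theta$ conjugate to the azimuth $\theta$ is constant along extremals.

Bonnard, Chyba and Sugny \cite[Propositions 1 and 2]{BCS}, continuing \cite{SKJ,BS}, divided the minimizers into two families. Those with $p_\theta=0$ reduce to a planar single-input system. Those with $p_\theta\neq0$ can switch only in the equatorial plane. Their result does not bound the number of switchings in either family, and it does not decide whether an equatorial switching can be optimal.

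Later syntheses concern particular endpoints or parameters. For an initial point at the north pole, with $\gamma_-=\gamma_+$ and a large enough control bound, a horizontal and a vertical singular arc are joined by a bang arc called a bridge \cite{Lapert,contrast}; see also \cite{BCRV,BC}. Transfers from a thermal state are treated in \cite{WWG}, and unbounded controls in \cite{LPZ,Malvetti}. The general theory of planar systems \cite{Sussmann} gives finiteness results without a bound uniform in the parameters. For controls in a disc, the extremal flow near a switching is described in \cite{AB,CFOR,OR}. Optimality of broken extremals is proved in \cite{ABopt} under hypotheses that include independence of the control fields, which fails on the equatorial plane.

This article gives the best uniform bounds in both families, with no restriction on the endpoints or the rates.
\begin{itemize}
\item If $p_\theta=0$, a minimizer has \emph{at most five arcs}, and at most four when $\Gamma\le\gamma_+$ (Theorem \ref{th2}).
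\item If $p_\theta\ne0$, its control is analytic except for \emph{at most one jump}, which takes place in the disc $z=0$, $0<x^2+y^2\le\gamma_-^2$ (Theorem \ref{th3}).
\end{itemize}
Each bound is attained, and abnormal minimizers are included. The assumption $\gamma_-\neq0$ cannot be removed: if $\gamma_-=0$ and $\Gamma=\gamma_+>0$, then $|q|$ decays independently of the control and every trajectory is time-minimal.

Section \ref{s2} treats the extremals with $p_\theta=0$, using two monotone quantities and a second-order condition, and proves the bounds for the single-input system. Section \ref{s3} passes to two inputs, analyzes the equatorial switchings and proves sharpness. We end with some physical consequences.

\section{The 2D-case}\label{s2}
\subsection{Normalization and a monotone quantity}
Put $\gamma=\gamma_+$, $\delta=\Gamma-\gamma$ and $\beta=\Gamma+\gamma$, so that $-\Gamma\le\delta<\Gamma$. Replacing $q$ by $q/\gamma_-$ turns (\ref{bloch}) into
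\[
\dot q=-\Gamma q+(1+\delta z)e_3+u\times q,\qquad u=(u_1,u_2,0),
\]
which we consider on all of $\mathbb R^3$. The subscript $\perp$ denotes the horizontal part of a vector. The \emph{2D-system} is the restriction to $y=u_1=0$.

By the maximum principle, a minimizer has a lift $p=p_\perp+we_3\neq0$ solving $\dot p=\Gamma p-\delta we_3+u\times p$ with the following properties. If $L=q\times p$ and $h=|L_\perp|$, then $u\cdot L=h$ almost everywhere, and
\[
H=p\cdot\dot q=-\Gamma\,p\cdot q+(1+\delta z)w+h
\]
is a nonnegative constant. The norm $|p|$ is strictly increasing, and
\begin{equation}\label{L}
L_\perp=e_3\times(zp-wq),\qquad
\dot L=u\times L+e_3\times\big((1+\delta z)p+\delta wq\big).
\end{equation}
In particular $p_\theta=L\cdot e_3$ is constant. Since $\frac d{dt}(p\cdot q)=w$, we have
\begin{equation}\label{M}
M:=H+\Gamma\,p\cdot q=(1+\delta z)w+h,\qquad \dot M=\Gamma w .
\end{equation}
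The first lemma holds for every extremal, whatever the value of $p_\theta$.

\begin{lemma}\label{trap}
If $M\le0$ and $1+\delta z>0$ at time $t_0$, then $w\le0$ at all later times. If moreover $M(t_1)\ge0$ for some $t_1>t_0$, then $h=z=0$ on $[t_0,t_1]$.
\end{lemma}
\begin{proof}
As long as $1+\delta z>0$, the equation $\dot M=\Gamma(M-h)/(1+\delta z)$ gives $M\le0$ and $w\le0$. If this lasts on $[t_0,t_1)$ and $M(t_1)\ge0$, then $M=w=h=0$ on $[t_0,t_1]$, and $z=0$ there by (\ref{L}). At a first zero $t_1$ of $1+\delta z$ we would have $M=h\geq0$, hence $z(t_1)=0$, which is absurd. So $1+\delta z$ remains positive.
\end{proof}

\subsection{The switching function}
In the rest of this section we fix a minimizer of the 2D-system, or a minimizer of the full system with $p_\theta=0$. Let $(r,\theta,z)$ be cylindrical coordinates and write $u=v_1e_r+ve_\theta$. An \emph{excursion} is a component of $\{t\in(0,T):r>0\}$. It is \emph{complete} if both its ends lie in $(0,T)$. On an excursion we have $p_\perp=p_re_r$, $r\dot\theta=-v_1z$ and
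\begin{equation}\label{planar}
\dot r=-\Gamma r+vz,\quad \dot z=1-\gamma z-vr,\quad
\dot p_r=\Gamma p_r+vw,\quad \dot w=\gamma w-vp_r .
\end{equation}
With a signed coordinate $x$ in place of $r$, these are the equations of the 2D-system.

The switching function is $\Phi=zp_r-rw$, and $h=|\Phi|$. Where $\Phi\ne0$ we have $v=\operatorname{sign}\Phi$ and $v_1=0$, so $u$ is constant. Setting $\lambda=p_r/r$, we get
\begin{equation}\label{Phi}
\frac d{dt}(e^{\delta t}\Phi)=e^{\delta t}(1+2\delta z)p_r,\qquad
\frac d{dt}(e^{-2\Gamma t}\lambda)=-e^{-2\Gamma t}\frac{|\Phi|}{r^2}.
\end{equation}
Thus $\lambda$ changes sign at most once in an excursion, from positive to negative. At a zero of $\Phi$,
\[
p=\lambda q,\qquad H=\lambda\Delta,\qquad \Delta:=q\cdot\dot q=z-\gamma z^2-\Gamma r^2 .
\]
We distinguish three types of zeros in an excursion:
\[
\text{I: }\lambda>0;\qquad \text{II: }\lambda<0,\ 1+2\delta z\le0;\qquad
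\text{III: }\lambda<0,\ 1+2\delta z>0 .
\]
At a zero of type I we have $\Delta\ge0$, so $0<z<1/\gamma$. Since $\gamma\le2\Gamma$, this gives $1+2\delta z>0$ and $\dot\Phi>0$. Hence there is at most one such zero, and it precedes the others. At a zero of type III, $\dot\Phi<0$.

For $\delta\ne0$ put $z_0=-1/(2\delta)$ and $r_0=1-\gamma z_0$, so that
\begin{equation}\label{zeta}
\frac d{dt}\big(e^{\gamma t}(z-z_0)\big)=e^{\gamma t}(r_0-vr).
\end{equation}
We have $r_0>\max(1,\Gamma|z_0|)$ if $\delta>0$, and $r_0\le0$ if $\delta<0$. Three kinds of arcs will occur.
\begin{itemize}
\item A \emph{bang arc} has a constant unit control and lies in the meridian plane orthogonal to it. Inside an excursion it is denoted $\sigma_\pm$, according to $v=\pm1$.
\item A \emph{horizontal singular arc} $\sigma_h$ has $\Phi=0$, $z=z_0$ and $v=r_0/r$. Along it $r$ strictly decreases, so $|v|<1$ in its interior. It does not meet the axis.
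\item A \emph{vertical singular arc} lies on the axis and has $u=0$.
\end{itemize}
A \emph{switching} is a junction of two maximal arcs. By (\ref{Phi}), any nontrivial interval of zeros in an excursion is an arc $\sigma_h$.

On $\sigma_-$ we have $\dot z>0$ wherever $z\le0$. The flow with $v=1$ has the equilibrium $E=(1,\Gamma)/(1+\gamma\Gamma)$. Along this flow $p\cdot(q-E)$ is constant, and $|q-E|$ strictly decreases unless $q=E$.

A bang arc leaving the axis is $\sigma_+$ if $z\ge0$ and $\sigma_-$ if $z<0$. One arriving at the axis is $\sigma_+$ if $z\le0$ and $\sigma_-$ if $z>0$. A time in $(0,T)$ at which $r=0$ is called a \emph{contact} if $p_\perp=0$, and a \emph{crossing} otherwise. At a contact with $z\ne0$ we put $\lambda=w/z$, which is the limit of $p_r/r$ along an adjacent bang arc.

\begin{lemma}\label{cross}
Near a crossing the trajectory lies in one meridian plane, meets the axis only once, and passes from one side of it to the other. The control is constant there if $z\neq0$, and is reversed if $z=0$.
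\end{lemma}
\begin{proof}
Write $q_\perp=x\,p_\perp/|p_\perp|$. Then $(x,z,|p_\perp|,w)$ solves (\ref{planar}). At the crossing, either $\Phi=z|p_\perp|\ne0$, or $z=0$ and $\dot\Phi=|p_\perp|>0$. So $\Phi\neq0$ on a punctured neighborhood. There $u$ is a unit vector orthogonal to $p_\perp$, and the direction of $p_\perp$ is constant. The assertions follow from $\dot x=-\Gamma x+vz$.
\end{proof}

\subsection{A second-order condition}
At a zero of $\Phi$ with $q\neq0$, define
\[
K^\pm=e^{-2\beta t}\Big(\lambda|p|^2\pm\tfrac12\lambda^2|\dot\Phi|\Big).
\]
Call the zero \emph{two-sided} if it is a switching between opposite bang controls or an interior point of a singular arc. The next lemma is an explicit planar form of the classical test obtained by varying switching times; compare \cite{AG}.

\begin{lemma}\label{second}
Let $t_1<t_2$ be zeros of $\Phi$, with $q(t_i)\ne0$, on a time-minimal extremal of the 2D-system with $H>0$. Suppose that one is two-sided and that the other is two-sided or an end of a bang interval. Then $K^-(t_2)\le K^+(t_1)$.
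\end{lemma}
\begin{proof}
Let $J(x,z)=(z,-x)$, so that $\Phi=p\cdot Jq$. One solution of the variational equation is $e^{-\beta t}Jp$. Choose another, $\xi_*$, with $p\cdot\xi_*=1$. Write the deviation of a perturbed trajectory from the reference as $\xi=ae^{-\beta t}Jp+n\xi_*$. The system is affine in $q$, so $a$ and $n$ are constant wherever the control is unchanged.

Add a constant $k_i$ to $v$ on an interval of length $O(s)$ with one end at $t_i$. On a bang interval take $k_i=-2v$. Inside a singular arc, where $\dot\Phi=0$, take $k_i$ small and nonzero. At a two-sided zero both signs of $k_i$ are available. During the perturbation $k_i\Phi\le0$ and
\[
\dot a=k_i\frac{e^{\beta t_i}}{\lambda}+O(s),\qquad
\dot n=k_i(\Phi+p\cdot J\xi)=k_i\Phi-e^{-2\beta t_i}\lambda|p|^2a\dot a+O(s^2),
\]
where $\lambda$ and $|p|$ are evaluated at $t_i$.

For small $s$ of a suitable sign, let the first perturbation change $a$ by $s$, and the second by $-s+b$, where $|b|\le|s|^{3/2}$. Their lengths are $|s\lambda/k_i|e^{-\beta t_i}(1+o(1))$. Also delete from the control an interval of length $\tau=O(s^2)$ starting at a fixed time in $(t_1,t_2)$. The final deviation is
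\[
a=b+O(s^2),\qquad n=\tfrac12\Omega s^2-H\tau+o(s^2),\qquad \Omega=K^-(t_2)-K^+(t_1).
\]
If $\Omega>0$, the Poincar\'e--Miranda theorem on the rectangle $|b|\le|s|^{3/2}$, $0\le\tau\le\Omega s^2/H$ gives $a=n=0$ with $\tau>0$. The endpoint is then reached sooner.
\end{proof}

When $\delta<0$, extremals can oscillate about the plane $z=z_0$. The next lemma shows that minimizers cannot.

\begin{lemma}\label{U}
Let $\delta<0$. Suppose that $\Phi<0$ and $\lambda<0$ on an interval $(t_1,t_2)$ of an excursion, and that each $t_i$ is a contact or a zero of $\Phi$ off the axis. Then neither $t_i$ is a switching between $\sigma_+$ and $\sigma_-$ inside the excursion.
\end{lemma}
\begin{proof}
By Lemma \ref{second}, it suffices to prove $H>0$ and $K^-(t_2)>K^+(t_1)$. Since $\Phi(t_2)=0$, equation (\ref{Phi}) shows that $z>z_0$ at times arbitrarily close to $t_2$. Hence $z(t_2)\ge z_0\ge1/\gamma$ and $\Delta(t_2)\le0$. Equality would force $z(t_2)=z_0$ and $r_0=0$. Then (\ref{zeta}) would give $z<z_0$ on the whole interval. So $H>0$.

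Put $\epsilon=-\delta$ and $\kappa=\Gamma-\epsilon\ge0$. On $(t_1,t_2)$ define
\[
a=-p_r>0,\qquad c=\frac w{p_r},\qquad \nu=\frac1r,\qquad g=\frac h{ar}>0,
\]
\[
f=\epsilon-g,\qquad \eta=\nu-2\epsilon c,\qquad Q=1+\epsilon c+c^2 .
\]
Then $z/r=c+g$, and (\ref{planar}) with $v=-1$ gives
\begin{equation}\label{sys}
\dot a=(\Gamma-c)a,\quad \dot c=Q,\quad \dot\nu=(\Gamma+c+g)\nu,\quad
\dot f=(2c+g)f-\nu,
\end{equation}
as well as $\dot h+\epsilon h=ar\eta$.

\emph{Step 1: $Q>0$ and $f>0$.} Near $t_2$ we have $w<0$, so $c>0$ and $Q>0$. Since $\dot Q=(\epsilon+2c)Q$, this sign holds throughout. The function $arf=\epsilon ar-h$ has derivative $-a$ and is nonnegative at $t_2$, so $f>0$.

\emph{Step 2: $V:=2\epsilon-\eta(\epsilon+c)>0$.} From (\ref{sys}), $\dot\eta=-V+(\kappa+g)\nu$. Suppose $V\le0$ at some time. Then $\eta$ and $\epsilon+c$ have the same sign. Both are positive, because $\eta<0$ implies $c>0$. Consequently $\dot\eta>0$ and $\dot V<0$. So $V\le0$ and $\eta>0$ persist until $t_2$, and $e^{\epsilon t}h$ increases. This contradicts $h(t_2)=0$.

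\emph{Step 3: $S:=f(Q-\nu)+\frac12\nu(\Gamma-c)>0$.} The definitions and (\ref{sys}) give
\begin{equation}\label{S}
2S=V+\kappa\nu-2g(Q-\nu),\qquad \dot S=(4c+g+\epsilon)S+\nu W,
\end{equation}
where
\[
W=\eta-\tfrac32-g(c+f)-\kappa\big(2c+f-\tfrac12\Gamma\big).
\]
Hence $\hat S=e^{-\beta t}a^3rS$ has derivative $e^{-\beta t}a^3W$.

At a time where $S\le0$, the first identity in (\ref{S}) gives $Q>\nu$. The definition of $S$ then gives $c>\Gamma\ge\epsilon$, and Step 2 gives $\eta<1$. So $W<0$ at that time. It follows that if $S\le0$ somewhere, then $\hat S$ strictly decreases from there on and has a negative limit at $t_2$.

If $t_2$ is off the axis, however, $g(t_2)=0$ and $S(t_2)\ge0$ by (\ref{S}). If $t_2$ is a contact, $a$ and $r$ have simple zeros there and $0<f<\epsilon$. Then $S=O(r^{-2})$ and $\hat S\to0$. Both cases are contradictory.

\emph{Step 4.} Consider
\[
\Psi=e^{-2\beta t}a^3\nu\big(Q-\tfrac12\nu\big)
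=-e^{-2\beta t}\Big(\lambda|p|^2+\tfrac12\lambda^2(\dot h+\epsilon h)\Big).
\]
The second expression is continuous on $[t_1,t_2]$, since an arc $\sigma_-$ cannot begin or end at the origin. As $\dot h(t_1)\ge0\ge\dot h(t_2)$, its end values are $-K^+(t_1)$ and $-K^-(t_2)$. Finally, (\ref{sys}) gives $\dot\Psi=-e^{-2\beta t}a^3\nu S<0$.
\end{proof}

\subsection{Classification of the excursions}
\begin{proposition}\label{exc}
(i) The arcs of an excursion form a block of consecutive letters in one of the words
\[
\sigma_-\sigma_+\sigma_-;\qquad
\sigma_\pm\sigma_h\sigma_-,\ \ \sigma_\pm\sigma_h\sigma_+\sigma_-\ \ (\delta>0);\qquad
\sigma_h\sigma_-\ \ (\delta<0).
\]
(ii) An excursion that leaves a contact by $\sigma_-$, or reaches a contact by $\sigma_-$, has no other arc.

\noindent(iii) An excursion that leaves a contact or the origin by $\sigma_+$ is $\sigma_+$ or $\sigma_+\sigma_-$.
\end{proposition}
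\begin{proof}
An arc $\sigma_-$ leaving a contact starts with $z<0$. There $w>0$, since $H=w(1-\gamma z)\ge0$. So $\lambda<0$ on such an arc.

\textbf{Case $\delta\ge0$.} Consider a component of $\{\Phi<0\}$ that starts at a zero or at a contact. On it $\lambda<0$, so (\ref{Phi}) forces $1+2\delta z\ge0$ at its start. Since $\dot z>0$ wherever $z\le0$, we get $1+2\delta z>0$ on the component, and $e^{\delta t}\Phi$ decreases. The component therefore extends to the end of the excursion, and that end is not a contact. This settles the case $\delta=0$, in which there is no zero of type II.

Let $\delta>0$. The disc $\mathcal D=\{|q-E|\le|E|\}$ is invariant for $v=1$. It lies above $z=z_0$, because
\[
\frac{\Gamma-\sqrt{1+\Gamma^2}}{1+\gamma\Gamma}>-\frac1{2\Gamma}>z_0 .
\]
We claim:
\begin{quote}
$(*)$ An arc $\sigma_+$ that meets $z=z_0$ with $r\le r_0$ satisfies $z>z_0$ afterwards.
\end{quote}
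Indeed, $r$ decreases as long as $z<\Gamma r$, and during this time (\ref{zeta}) gives $z>z_0$. At the first time when $z=\Gamma r$ we have $\dot r=0$ and $\dot z\ge0$. This puts $q$ on the segment $[0,E]\subset\mathcal D$ and proves $(*)$.

By (\ref{Phi}), a component of $\{\Phi>0\}$ joining two zeros with $\lambda<0$ passes from $z<z_0$ to $z>z_0$. By $(*)$ it ends at a zero of type III, after which there is no further zero. Hence the zeros of type II form an interval, possibly empty or a point, and at most one zero follows them.

Suppose that the first zero of type II is reached by $\sigma_+$. By (\ref{Phi}) and $(*)$, it has $z=z_0$ and $r>r_0>1$. Therefore the constant $p\cdot(q-E)=\lambda\,q\cdot(q-E)$ of this arc is negative. If the arc started at a point where $p$ is a positive multiple of $q$, that point would satisfy $q\cdot(q-E)<0$. It would lie in $\mathcal D$, and the arc could not reach $z=z_0$.

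So the arc does not start at a zero of type I. It does not start at a contact with $z>0$, where $\Phi>0$ forces $w>0$. Nor does it start at the origin, which lies in $\mathcal D$. This proves (i)--(iii).

\textbf{Case $\delta<0$.} A zero bounding a component of $\{\Phi>0\}$ inside the excursion is simple. Otherwise it would have $\lambda<0$ and $z=z_0$, and on the side of the component $\ddot\Phi=2\delta(r_0-r)p_r<0$.

Suppose that $\Phi$ is positive somewhere, and take a positive component. Each of its ends inside the excursion adjoins a negative component. By Lemma \ref{U}, the following negative component extends to the end of the excursion and does not end at a contact. The preceding one cannot start at a zero or a contact, since it would then have $\lambda<0$ and contradict the same lemma. This gives (i)--(iii).

Suppose instead that $\Phi\le0$ throughout. Every zero then has $\lambda<0$ and $z=z_0$. A negative component starting at such a zero starts with $r\le|r_0|$, by (\ref{Phi}) and (\ref{zeta}). Along it $z$ stays positive and $r$ decreases. So $z<z_0$, and $e^{\delta t}\Phi$ decreases until the end of the excursion. The zeros thus form an interval. If this interval is an arc $\sigma_h$, it starts with $r>|r_0|$. An arc $\sigma_-$ could arrive there only from $z<z_0$, where $e^{\delta t}\Phi$ decreases, so no such arc precedes it. Again (i)--(iii) follow.
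\end{proof}

Two further lemmas restrict the way in which excursions meet the axis.

\begin{lemma}\label{bridge}
Let $\delta>0$. Suppose that a bang arc has a crossing with $z\ne0$ as its only point on the axis, and is followed by $\sigma_h$.

(a) If the crossing has $z<0$, the arc is not preceded by $\sigma_h$.

(b) If the crossing has $z>0$, the arc does not begin at a switching.
\end{lemma}
\begin{proof}
Use the signed coordinate $x$ for which $v=1$ on the arc.

(a) Suppose the contrary. Let the arc occupy $[0,t_2]$, normalize $p(0)=-q(0)$, and put $x_1=x(0)$ and $\zeta=z-z_0$. The arc arrives from $\zeta<0$. By $(*)$, and because $\sigma_-$ crosses $\zeta=0$ only upwards, we have $\zeta<0$ on $(0,t_2)$ and $s:=x_1-r_0>0$.

Let $\mathcal L=\partial_t^2+\beta\partial_t+1+\gamma\Gamma$ and $\xi=-e^{-\beta t}p_x$. Then $\mathcal L\xi=0$, while $\mathcal L\zeta=\Gamma+(1+\gamma\Gamma)|z_0|$ is a positive constant. The function $Y=s\xi+x_1(\dot\zeta+\Gamma\zeta)$ satisfies
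\[
Y(0)=0,\qquad \dot Y(0)=r_0(\Gamma x_1+|z_0|)>0,\qquad \mathcal LY>0 .
\]
The Wronskian $e^{\beta t}(Y\dot\zeta-\dot Y\zeta)$ vanishes at $0$. Its derivative $e^{\beta t}(Y\mathcal L\zeta-\zeta\mathcal LY)$ is positive as long as $Y>0$. So $Y/|\zeta|$ increases, and $Y>0$ on $(0,t_2)$. Thus $\int_0^{t_2}e^{2\Gamma t}\zeta Y\,dt<0$.

On the other hand, by (\ref{Phi}) this integral equals
\[
\Big[-\frac s{2\delta}e^{\delta t}\Phi+\frac{x_1}2e^{2\Gamma t}\zeta^2\Big]_0^{t_2}=0 .
\]

(b) Suppose the contrary, and use indices $1,2$ for the two ends. By the proof of Proposition \ref{exc}, $p_i=-\ell_iq_i$ with $\ell_i>0$, and
\[
x_1<0,\qquad z_1\ge z_0,\qquad x_2>r_0,\qquad z_2=z_0 .
\]
We have $M_i=-\ell_iz_i(1+\delta z_i)$. Since $w_2>0$, Lemma \ref{trap} excludes $z_1\ge0$. Hence $p_1\cdot E>0$, while $p_2\cdot E<0$ because $r_0>\Gamma|z_0|$. The quantity $M-\Gamma p\cdot E$ is constant on the arc, so $M_1>M_2$.

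The function $-z(1+\delta z)$ is maximal at $z_0$, whence $\ell_1>\ell_2$. As $|p_1|<|p_2|$, it follows that $|q_1|<|q_2|$. Now $\chi=-\Delta/|q|$ increases along rays from the origin, and $q_2$ maximizes it on the circle $|q|=|q_2|$. Therefore $0\le\chi(q_1)<\chi(q_2)$. This gives the contradiction $H=|p_1|\chi(q_1)<|p_2|\chi(q_2)=H$.
\end{proof}

\begin{lemma}\label{twocontacts}
An excursion cannot have a contact at both ends.
\end{lemma}
\begin{proof}
By Proposition \ref{exc}(ii) and (iii), it would be a single bang arc. The vertical direction would be an eigendirection of the planar adjoint flow over this arc. It is not an eigendirection of the generator, which commutes with the flow, so the flow would be scalar. The state flow would then be a homothety of ratio $k$, $|k|<1$, centered at the equilibrium of the bang control. That equilibrium is off the axis, so the homothety sends no point of the axis to the axis.
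\end{proof}

\subsection{The number of switchings}
Put $N=4$ if $\delta>0$, and $N=3$ if $\delta\le0$.

\begin{proposition}\label{count}
A minimizer without a complete excursion has at most $N$ switchings.
\end{proposition}
\begin{proof}
The times in $(0,T)$ spent on the axis form an interval $\mathcal A$. Let $n_1$ and $n_2$ count the switchings inside the excursions before and after $\mathcal A$, with value $0$ for a missing excursion. By Proposition \ref{exc}, an excursion has at most $N-1$ switchings. It has at most $N-2$ if it ends with $\sigma_+$ or at a contact, and at most one if it starts at a contact or at the origin. This settles the case $\mathcal A=\emptyset$. Four cases remain.

\emph{One contact, or one passage through the origin.} The total is at most $(N-2)+1+1$.

\emph{One crossing with $z<0$.} This is not a switching, and the first excursion ends with $\sigma_+$. If $\delta\le0$, then $n_1+n_2\le1+2$. If $\delta>0$, Lemma \ref{bridge}(a) shows that one of the excursions contains no $\sigma_h$. The total is then at most $1+3$ or $2+2$.

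\emph{One crossing with $z>0$.} The second excursion starts with $\sigma_+$. If it contains no $\sigma_h$, then $n_2\le1$. Otherwise $\delta>0$, and $n_1=0$ by Lemma \ref{bridge}(b). In both cases $n_1+n_2\le N$.

\emph{A vertical arc.} By Lemma \ref{cross} it consists of contacts. The total is at most $n_1+n_2+2$, so it suffices to exclude that $n_1$ and $n_2$ are both positive. In that event the arc is entered and left by $\sigma_+$, so it contains the origin. Hence $H>0$, $w>0$, and along the arc
\begin{equation}\label{Kv}
K^\pm=e^{-2\beta t}w^3/z .
\end{equation}
Each excursion contains a two-sided zero. The piece between that zero and a point of the vertical arc may be taken planar, since setting $v_1=0$ and rotating about the axis preserves its endpoints and duration. If the arc has points with $z<0$, then $K^+\to-\infty$ as $z\to0^-$, and Lemma \ref{second} fails with the later zero. Otherwise $K^-\to+\infty$ as $z\to0^+$, and it fails with the earlier zero.
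\end{proof}

\begin{theorem}\label{th1}
Every time-minimal trajectory of the 2D-system is a concatenation of at most five bang or singular arcs, and of at most four if $\Gamma\le\gamma_+$.
\end{theorem}
\begin{proof}
We may assume that there is a complete excursion $(t_1,t_2)$. Reflecting it in the axis gives another minimizer. By Lemma \ref{cross}, $t_i$ is a contact for every lift unless it is an isolated zero of $x$ with a change of sign. Each end is therefore a contact for one of the two minimizers. By Proposition \ref{exc}(ii) and (iii), the excursion is a single bang arc.

By Lemma \ref{twocontacts}, each of the two minimizers changes sign at one end at least. So one of them does so only at $t_1$, and the other only at $t_2$. Neither adjacent excursion is complete, since reflecting it would produce two contacts. There are thus exactly three excursions. The first has at most $N-2$ switchings and the last at most one, because each meets a contact in one of the two minimizers.

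If the middle arc is $\sigma_-$, then $z(t_i)\neq0$ and the change of sign is not a switching. The total is at most $N$. If it is $\sigma_+$, then $z(t_2)\le0$, and the decrease of $|q-E|$ gives $z(t_1)>0$. The first excursion then ends with $\sigma_-$ and has no switching, so the total is at most three.
\end{proof}

\section{The bi-input case}\label{s3}
\subsection{Geometric analysis}
\begin{theorem}\label{th2}
Every time-minimal trajectory with a lift satisfying $p_\theta=0$ is a concatenation of at most five bang or singular arcs, and of at most four if $\Gamma\le\gamma_+$. The times in $(0,T)$ at which it lies on the axis form an interval.
\end{theorem}
\begin{proof}
A complete excursion can be rotated about the axis through any angle without loss of optimality. Every lift of the new minimizer has $p_\theta=0$, since it meets the axis. By Lemma \ref{cross}, an end of the excursion can be a crossing for only finitely many angles. Any other angle contradicts Lemma \ref{twocontacts}. So there is no complete excursion, and Proposition \ref{count} applies.
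\end{proof}

Such a minimizer need not stay in one meridian plane. It can change plane at a contact, and on $\sigma_h$ the maximum principle leaves $v_1$ free. On $\sigma_h$ one obtains the same variation of $\theta$ with $v_1=k\sqrt{1-v^2}$ for a constant $k\in[-1,1]$. The optimal control can thus be chosen analytic in the interior of each arc.

\subsection{Regularity analysis}
We turn to $p_\theta\ne0$. In the coordinates of (\ref{bloch}), the condition $r\le1$ below reads $x^2+y^2\le\gamma_-^2$.

\begin{theorem}\label{th3}
Along a time-minimal extremal with $p_\theta\neq0$, the function $h$ vanishes at most once. At all other times the control is analytic and $|u|=1$. If the zero lies in $(0,T)$, then at that time $z=0$, $0<r\le1$ and $|p|>|p_\theta|$, and the control jumps from $u_-$ to $u_+$, where
\begin{equation}\label{jump}
u_\pm=\frac{p_\theta\,p\pm k\,e_3\times p}{|p|^2},\qquad k=\sqrt{|p|^2-p_\theta^2}.
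\end{equation}
Conversely, every point with $z=0$ and $0<r<1$ is the switching point of such an extremal whose trajectory is the unique minimizer between its endpoints.
\end{theorem}
\begin{proof}
\emph{Step 1: at most one zero.} From $q\cdot L=p\cdot L=0$ we get
\begin{equation}\label{zw}
p_\theta z=-h\,q\cdot u,\qquad p_\theta w=-h\,p\cdot u .
\end{equation}
Thus $z=w=M=0$ at a zero of $h$, and $r>0$ there because $p_\theta\neq0$. By Lemma \ref{trap}, the zeros form an interval.

Suppose that this interval is not a point. On it $v=1/r$, the radius $r$ strictly decreases, and $v_1$ has no effect on the motion. On a compact subinterval where $r>1$, replace $v_1$ by a small function with a jump. The new control is optimal on that subinterval and has $|u|<1$. Any lift of it has $L_\perp=0$, so (\ref{L}) gives first $w=0$ and then $p=p_\theta u$. This is impossible, as $p$ is continuous and nonzero.

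Where $h>0$, the equations with $u=L_\perp/h$ are analytic. From now on let $t=0$ be an interior zero, and put $p_0=p(0)$, $u=(\cos\alpha,\sin\alpha,0)$ and $u'=e_3\times u$. As in the polar blowing up of \cite{BCS,AB}, equation (\ref{L}) gives
\begin{equation}\label{blow}
\dot h=-p_0\cdot u'+O(t),\qquad h\dot\alpha=p_0\cdot u-p_\theta+O(t).
\end{equation}

\emph{Step 2: $|p_0|>|p_\theta|$.} Suppose not. For small $t<0$ we have $M>0$ by Lemma \ref{trap}, and $M=O(t^2)$ by (\ref{M}). By (\ref{zw}),
\[
M\ge|w|\,G,\qquad G=|p_\theta|/|p|-1-\delta z .
\]
We claim that $G\ge\frac23\Gamma|t|$ for small $t<0$. This is clear if $|p_0|<|p_\theta|$.

If $|p_0|=|p_\theta|$, then $|p_\theta|/|p|-1=\Gamma|t|+O(t^2)$, and we must show that $z=o(t)$. At times where $h>|t|^{3/2}$,
\[
1-(1+\delta z)\,p\cdot u/p_\theta=M/h=O(|t|^{1/2}).
\]
Hence $p_0\cdot u'$ and $\dot h$ are $O(|t|^{1/4})$ at those times. Integrating up to the next time where $h\le|t|^{3/2}$ gives $h=O(|t|^{5/4})$. As $z=O(h)$, the claim follows.

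Now $|\dot M|\le3M/(2|t|)$, so $M/|t|^{3/2}$ stays bounded away from zero as $t\to0^-$. This contradicts $M=O(t^2)$.

\emph{Step 3: the jump.} As a function of $\alpha$, the expression $p_0\cdot u-p_\theta$ has two zeros on the circle, and opposite signs on the two arcs between them. For small $|t|$, any other fixed angle can be crossed in only one direction. So $\alpha$ has one-sided limits at $0$. These limits are among the two zeros, because $\int dt/h$ diverges. Then $\dot h$ tends to $k$ or $-k$, and $h>0$ forces $\dot h(0^\pm)=\pm k$. This gives (\ref{jump}), which is the jump formula of \cite{AB}, and $h\sim k|t|$.

\emph{Step 4: $r\le1$.} At $t=0$ put $B=p\cdot q$. From (\ref{jump}) and $B^2+p_\theta^2=r^2|p|^2$,
\[
u_\pm\cdot q=p_\theta(B\mp k)/|p|^2,\qquad B^2-k^2=(r^2-1)|p|^2 .
\]
Suppose $r>1$. Let $\mathcal E(\varphi)$ be the endpoint obtained by rotating $u(t)$ through the angle $\varphi(t)$, for $\varphi\in L^\infty$.

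The differential $d\mathcal E(0)$ has corank one. To see this, take an adjoint solution $\tilde p$ annihilating its image. Then $\tilde L_\perp$ is parallel to $u$. As $u_\pm$ are independent, $\tilde L_\perp(0)=0$, so $\tilde p(0)$ is horizontal. The one-sided derivatives of $\tilde L_\perp$ at $0$ are parallel to $u_\pm$, so (\ref{L}) gives $\tilde p\cdot u_+=\tilde p\cdot u_-$. Hence $\tilde p$ is a multiple of $p$.

The quadratic part of $p\cdot\mathcal E$, with $p$ taken at the final time, is
\[
\mathcal Q(\varphi)=\int\Big(-\tfrac12h\varphi^2+\varphi\,u'\cdot(\xi\times p)\Big)dt .
\]
Here $\xi$ solves the variational equation with source $\varphi\,u'\times q$ and zero initial value.

Let $\varphi_\pm$ be the probability density proportional to $1/|t|$ on $\varepsilon^2<\pm t<\varepsilon$, and take
\[
\varphi=\frac{\varphi_+}{u_+\cdot q(0)}-\frac{\varphi_-}{u_-\cdot q(0)} .
\]
As $\varepsilon\to0$, $\int h\varphi^2=O(1/|\log\varepsilon|)$. At $t=0^\pm$ we have $u'\times q=-(u\cdot q)e_3$ and $u'\cdot(e_3\times p)=p_\theta$. Thus $\xi=e_3\int^t(\varphi_--\varphi_+)+o(1)$ uniformly, and
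\[
\mathcal Q(\varphi)\longrightarrow
\frac{p_\theta}2\Big(\frac1{u_+\cdot q}-\frac1{u_-\cdot q}\Big)=\frac k{r^2-1}>0 .
\]
A correction that is $o(1)$ in $L^\infty$ puts $\varphi$ in $\ker d\mathcal E(0)$ without changing this limit. On the other hand, $\mathcal Q$ is negative definite on functions supported in a short interval away from $0$, and some of these lie in the kernel.

So $\mathcal Q$ is indefinite on a plane in the kernel. Restrict $\mathcal E$ to this plane and two directions complementary to the kernel. The implicit function theorem and the Morse lemma give a nearby control with the same endpoint at which $\mathcal E$ is a submersion. This control is optimal but has no lift, a contradiction.

\emph{Step 5: existence.} Fix $q$ with $z=0$ and $0<r<1$, and a horizontal $p$ with $p_\theta\ne0$ and $p\cdot q<0$. Then $H>0$ and $|p|>|p_\theta|$. The extremal equations form an upper semicontinuous differential inclusion with compact convex values. They therefore have a local solution through $(q,p)$ in both time directions \cite[\S7]{Filippov}. It has no interval of zeros of $h$, since on such an interval $u=p/p_\theta$ would be inadmissible. By Step 3 it switches at $t=0$, with $h\sim k|t|$.

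Near $q$, $\dot z$ is bounded below by a positive constant for every control. Keep the piece $|z|\le\varepsilon$ of the extremal, of duration $T$. For small $\varepsilon$, a competitor of duration $\tilde T\le T$ stays near $q$, and both curves can be parametrized by $z$.

Let $\varrho=\log r$, let $b(z)=p_\perp\cdot q_\perp$ be its momentum along the extremal, and put $\mathbf v=(v_1,v)$. Define
\[
F(z,\varrho,\mathbf v)=\frac{b\dot\varrho+p_\theta\dot\theta-H}{\dot z}
=\frac{-(H+\Gamma b)+ze^{-\varrho}(bv-p_\theta v_1)}{1-\gamma z-ve^{\varrho}} .
\]
Since $H+\Gamma b=O(z)$, all derivatives of $F$ in $(\varrho,\mathbf v)$ are $O(z)$. Along the extremal $\partial_\varrho F=-db/dz$. The maximum condition gives, for some $c_0>0$,
\[
F(z,\varrho,\tilde{\mathbf v})-F(z,\varrho,\mathbf v)
=\frac{h\,(\mathbf v\cdot\tilde{\mathbf v}-1)}{1-\gamma z-\tilde ve^\varrho}
\le-c_0|z|\,|\tilde{\mathbf v}-\mathbf v|^2 .
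\]
Put $D=\tilde\varrho-\varrho$ and $I=\int|z|\,|\tilde{\mathbf v}-\mathbf v|^2dz$. The endpoints agree, so integration by parts yields
\begin{align*}
H(T-\tilde T)&=\int\big(F(z,\tilde\varrho,\tilde{\mathbf v})-F(z,\varrho,\mathbf v)-D\,\partial_\varrho F\big)dz\\
&\le-c_0I+C\int|z|\big(|D|\,|\tilde{\mathbf v}-\mathbf v|+D^2\big)dz .
\end{align*}
Gronwall's inequality from the nearer endpoint, followed by Cauchy--Schwarz, gives $D(z)^2\le CI\log(\varepsilon/|z|)$. Hence $0\le H(T-\tilde T)\le(-c_0+O(\varepsilon))I$. For small $\varepsilon$ we get $I=0$, and the competitor is the extremal itself.
\end{proof}

\subsection{Sharpness of the bounds}
It remains to show that five and four arcs occur. The first example is the bridge configuration of \cite{Lapert,contrast} followed by a bang arc. We include a short verification.

\begin{proposition}
There are parameters with $\Gamma>\gamma_+$ and endpoints in the Bloch ball for which every minimizer has five arcs. There are parameters with $\Gamma<\gamma_+$ and endpoints in the Bloch ball for which every minimizer has four arcs. Both statements also hold for the 2D-system.
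\end{proposition}
\begin{proof}
In both examples one endpoint lies on the axis. Hence $p_\theta=0$, and the minimum times for one and two inputs coincide.

\textbf{Five arcs.} In the coordinates of (\ref{bloch}), take $(\Gamma,\gamma_+,\gamma_-)=(2\varepsilon,\varepsilon,\varepsilon)$ and steer $(0,0,1)$ to $(\frac14,0,0)$. The radius $\rho=|q|$ satisfies $\dot\rho=-\varepsilon\chi$, with $\chi=2\rho-(z+z^2)/\rho$. On the sphere of radius $\rho$, the maximum $\chi_*(\rho)\ge1$ of $\chi$ is attained exactly at $z=-\min(\rho,\frac12)$. Every transfer has duration
\[
T=\frac1\varepsilon\int_{1/4}^1\frac{d\rho}{\chi_*}+R,\qquad
R=\int_0^T\Big(1-\frac\chi{\chi_*}\Big)dt .
\]
One transfer rotates to $z=-\frac12$, stays there until $r=2\varepsilon$, rotates onto the axis, waits, and finally rotates onto the target. It has $R=O(1)$ as $\varepsilon\to0$, so minimizers do too.

A minimizer crosses the shell $0.7\le\rho\le0.9$ and later the shell $0.3\le\rho\le0.4$. By Theorem \ref{th2}, each passage contains a piece of a single arc lasting at least a fixed multiple of $1/\varepsilon$. A bang arc there rotates with angular speed $1+O(\varepsilon)$, and would make $R$ unbounded. So would a vertical arc in the first shell, and no horizontal arc meets the second. Thus, for small $\varepsilon$, a horizontal arc precedes a vertical one. Further arcs are needed before, between and after them.

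\textbf{Four arcs.} Take $\Gamma<\gamma_+<2\Gamma$ and $|\gamma_-|$ small. In normalized coordinates put $P_a=(0,0,z_0+a)$. Then $P_0$ is interior to the Bloch ball, $r_0<0$, and $\dot\rho\le-c_0<0$ near $P_0$ for every control.

For small $a>0$, the vertical arc is the only minimizer from $P_a$ to $P_0$. Indeed, at time $t$ before arrival, a competitor that is no slower has $\rho\ge z_0+c_0t$ and $\rho-z=O(t^2)$. So it has $z>z_0$. In that region $-\rho\dot\rho=\Gamma\rho^2-z(1+\delta z)$ is strictly increasing in $z$ at fixed $\rho$, which forces $z=\rho$.

Now steer points off the axis, tending to $P_a$, to $P_{-1/n}$. A short bang arc followed by a vertical arc is admissible, so by compactness the minimizers converge uniformly to the vertical arc above. They have at most four arcs. For large $n$ none is horizontal, and the durations of the bang arcs tend to zero. So there is a vertical arc, preceded by a bang arc.

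On a vertical arc with $1/\gamma<z<z_0$ we have $H>0$ and $w<0$. The quantity (\ref{Kv}) is negative, with logarithmic derivative $-(1+2\delta z)/z<0$. It therefore increases, contrary to Lemma \ref{second}. So the minimizer must leave the axis before reaching $P_{-1/n}$. It leaves by $\sigma_+$ and returns by $\sigma_-$, which makes four arcs.
\end{proof}

\section{Physical conclusions}
When $\gamma_-\ne0$, every feasible transfer can be performed in minimum time by a field with at most five analytic pieces. This number does not grow with the duration of the transfer or with the ratio of the field strength to the dissipation. A shooting method therefore has only finitely many structures to compare.

A field with $p_\theta\ne0$ has full amplitude and at most one phase jump. The jump requires equal populations and a transverse Bloch component of size at most $|\gamma_-|$. For weak dissipation it is confined to nearly maximally mixed states.

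We have not determined the cut locus, which would tell which of the admissible structures is optimal for given endpoints. Nor have we decided whether an optimal jump can occur on the boundary circle $x^2+y^2=\gamma_-^2$.

\end{document}
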